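# Nested renewal processes of arbitrary depth: limit laws and fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a hierarchy of $d$ renewal processes, each of which restarts all those below it, and study the number $\mathcal N_t$ of innermost events up to time $t$. For $d=2$, Godrèche and Luck found the leading behaviour of $\mathcal N_t$ as a function of the two tail exponents. We obtain a non-degenerate limit law for every $d$ and every set of exponents, provided that two explicit amplitudes do not vanish. The count is the sum of a linear drift and two independent random terms. One is Gaussian or stable, and is set by the outermost level with finite mean. The other is set by the levels outside it, and belongs to a family of universal laws determined by a recursion. In the marginal case a Landau law replaces both. Already for $d=2$ this reveals new transitions, beyond which the less regular process controls the fluctuations.

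## 1 Introduction

A renewal process counts events separated by independent, identically distributed (iid) waiting times. Restarting it at the events of a second renewal process gives a nested renewal process, and the construction can be repeated. One may think of failures of a part, replacements of that part, replacements of the machine containing it, and so on.

Such hierarchies were introduced in reliability theory [1, 2]. With two levels they are an instance of stochastic resetting [3]. Godrèche and Luck [4] studied the total number $\mathcal N_t$ of internal events when the internal and external waiting times have tail exponents $\theta_1$ and $\theta_2$. They found four regions. In regions A ($\theta_2>1$) and B ($\theta_2<1<\theta_1$), $\mathcal N_t$ grows linearly, and the law of its fluctuations was left undetermined. In regions C ($\theta_1<\theta_2<1$) and D ($\theta_2<\theta_1<1$), it is proportional to a Mittag-Leffler variable and to a new variable $Y_{\theta_1,\theta_2}$, respectively. The Pólya walk was treated in [5].

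When the external waiting time has a finite mean, fluctuations fall within renewal-reward theory [6, 7], which Zamparo [8] applied to resetting. When this mean is infinite, leading behaviours are known for coupled continuous time random walks [9] and for additive functionals under one resetting process [10]. The nested resetting of [11] is a different model, which concerns the positions of diffusing particles.

The purpose of this paper is to solve the problem at any depth, and to go beyond the leading order wherever that order is deterministic.

Levels are numbered from $1$ (innermost) to $d$. The waiting time $T^{(j)}$ of level $j$ has density $f_j$, survival probability $\Phi_j$ and mean $\mu_j\le\infty$. We assume that either
$$\Phi_j(T)\approx(\tau_j/T)^{\theta_j},\qquad 0<\theta_j\le2,\tag{1.1}$$
or $T^{(j)}$ has a finite variance, which we write as $\theta_j>2$. Here $\approx$ means that the ratio tends to one. We also assume that $T^{(1)}$ is the smallest of the $T^{(j)}$ with positive probability, since otherwise no event occurs.

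Let $N^{(j)}_t$ be the count produced by the first $j$ levels, so that $\mathcal N_t=N^{(d)}_t$. One complete waiting time, or *cycle*, of level $j$ contains $Q^{(j)}=N^{(j-1)}_{T^{(j)}}$ events, with $Q^{(1)}=1$. Define rates by
$$v_0=0,\qquad v_j=\langle Q^{(j)}\rangle/\mu_j\quad(\theta_j>1),\qquad v_j=v_{j-1}\quad(\theta_j\le1).\tag{1.2}$$
The answer involves the following data.

- The outermost level with finite mean is $p$, with $p=0$ if there is none. We put $v=v_p$ and, for $p\ge1$, $\alpha=\min(\theta_p,2)$ and $W=Q^{(p)}-vT^{(p)}$.
- The largest exponent among the levels $j>p$ is $\theta_\star\le1$, with $\theta_\star=0$ if $p=d$. It is attained by $m$ of these levels, called *maximal*. The innermost of them is $q$ and the outermost is $q'$.
- The two amplitudes are
$$\kappa=v_{p-1}-v_p,\qquad \Delta=\int_0^\infty dT\,f_q(T)\big(\langle N_T^{(q-1)}\rangle-vT\big),\tag{1.3}$$
with $\Delta=1$ if $q=1$.

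We assume that $\kappa$ and $\Delta$ are non-zero whenever they appear in the formulas below. This is automatic if $p=0$. In general each condition excludes the densities $f_p$ or $f_q$ that obey one linear relation. Our results are as follows, with $\Rightarrow$ denoting convergence in law.

1. **Region I** ($p\ge1$, $\theta_\star<1/\alpha$). We have $(\mathcal N_t-vt)/b(t)\Rightarrow S_\alpha$, where
$$b(t)=\begin{cases}\sqrt{\langle W^2\rangle\,t/\mu_p}&(\theta_p>2),\\ \kappa\tau_p\sqrt{t\ln t/\mu_p}&(\theta_p=2),\\ \kappa\tau_p\big(|\Gamma(1-\alpha)|\,t/\mu_p\big)^{1/\alpha}&(1<\theta_p<2).\end{cases}\tag{1.4}$$
The variable $S_2$ is a standard Gaussian. For $\alpha<2$, $S_\alpha$ is stable, with $\langle e^{-sS_\alpha}\rangle=e^{s^\alpha}$.

2. **Region II** ($p\ge1$, $1/\alpha\le\theta_\star<1$). The integral $\Delta$ converges, and
$$\boxed{\ \mathcal N_t=vt+b(t)\,S(t)+\Delta\,a(t)\,Y(t)+o_P\big(|b(t)|+a(t)\big).\ }\tag{1.5}$$
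The variables $S(t)$ and $Y(t)$ are independent, with $S(t)\Rightarrow S_\alpha$ and $Y(t)\Rightarrow Y_{\theta_{q'},\dots,\theta_d}$. The latter law depends only on the exponents displayed and is given in section 5. The scale $a(t)$ is
$$a(t)=\frac{\Pi}{(m-1)!}\Big(\frac{\sin\pi\theta_\star}{\pi}\ln t\Big)^{m-1}\frac{(t/\tau_q)^{\theta_\star}}{\Gamma(1-\theta_\star)},\tag{1.6}$$
where
$$\Pi=\prod_{q<j<q',\ \theta_j<\theta_\star}E_{\theta_\star,\theta_j},\qquad E_{\gamma,\theta}=\frac{\Gamma(\gamma-\theta)}{\Gamma(\gamma)\Gamma(1-\theta)}.$$

3. **Region III** ($p=0$, $\theta_\star<1$). We have $\mathcal N_t/(\Delta a(t))\Rightarrow Y_{\theta_{q'},\dots,\theta_d}$.

4. **Marginal situation** ($\theta_\star=1$). With the explicit centring $w_t$ of (4.6),
$$\frac{\mathcal N_t-w_tt}{\sigma(t)}\Rightarrow\gamma_E-\Xi,\qquad \sigma(t)=\Delta\,\frac{(\ln\ln t)^{m-1}}{(m-1)!}\,\frac{t}{\tau_q\ln^2t},\tag{1.7}$$
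and $(w_t-v)t\approx\sigma(t)\ln t$. Here $\gamma_E$ is Euler's constant and $\Xi$ is the Landau variable, with $\langle e^{-s\Xi}\rangle=e^{s\ln s}$.

For $p\ge1$ the fluctuation exponent is therefore $\max(1/\alpha,\theta_\star)$. Both random terms of (1.5) survive exactly when $\theta_\star=1/\alpha$, $m=1$ and $\theta_p\ne2$.

For $d=2$, item 3 proves the scaling forms of [4], while items 1, 2 and 4 give the fluctuations in the rest of the plane. In particular, region B splits along the curve $\theta_2\min(\theta_1,2)=1$. For two levels we also treat vanishing amplitudes, and find a new stable index $\theta_1+\theta_2-1$. We do not classify the cases of vanishing amplitude for $d\ge3$, nor for $d=2$ on the line $\theta_2=1$.

Section 2 collects the classical results that we use. Section 3 defines the model and derives the key identity (3.7). Section 4 establishes the phase diagram. Section 5 determines the laws $Y$. Section 6 returns to two levels.

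## 2 Overview of the required renewal theory

We write $\|X\|_r=\langle|X|^r\rangle^{1/r}$, $\langle X;E\rangle=\langle X1_E\rangle$ and $x\wedge y=\min(x,y)$. The letter $C$ denotes constants independent of time.

### 2.1 The number of renewals

Consider one level, with waiting times $T_1,T_2,\dots$ and epochs $t_n=T_1+\dots+T_n$. Let $M_t$ be the number of renewals up to time $t$, $B_t=t-t_{M_t}$ the age, and $T^*_t=T_{M_t+1}$ the length of the cycle straddling $t$.

The renewal function is $U(t)=\langle M_t\rangle+1$. An interval of length $x$ has $U$-measure at most $U(x)$, and $\langle(M_t+1)^k\rangle\le k!\,U(t)^k$. Moreover [12, 13, 14],
$$U(t)\approx\frac t\mu\quad(\theta>1),\qquad U(t)\approx\frac t{\tau\ln t}\quad(\theta=1),\qquad U(t)\approx\frac{\sin\pi\theta}{\pi\theta}\Big(\frac t\tau\Big)^\theta\quad(\theta<1).\tag{2.1}$$
Thus $U\Phi$ is bounded for $\theta\le1$. For $\theta<1$,
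$$\langle M_t^k\rangle\approx\frac{k!}{\Gamma(1+k\theta)}\left(\frac{(t/\tau)^\theta}{\Gamma(1-\theta)}\right)^k.\tag{2.2}$$
Decomposing over the last renewal gives, for $h\ge0$,
$$\langle h(T_t^*)\rangle=\int_0^tU(ds)\,\langle h(T);T>t-s\rangle.\tag{2.3}$$

### 2.2 Averages of regularly varying functions

Let $A$ be locally bounded and regularly varying with index $\gamma$. Under (1.1), Karamata's theorem [15] gives
$$\langle A(T);T\le t\rangle\approx\frac{\theta A(t)\Phi(t)}{\gamma-\theta}\quad(\gamma>\theta),\qquad \langle A(T);T>t\rangle\approx\frac{\theta A(t)\Phi(t)}{\theta-\gamma}\quad(\gamma<\theta).\tag{2.4}$$
For $\gamma=\theta$ it gives, provided that the integral diverges,
$$\langle A(T\wedge t)\rangle\approx\theta\tau^\theta\int_1^t du\,A(u)\,u^{-1-\theta}.\tag{2.5}$$

Put $\vartheta=\theta\wedge1$. For $\gamma>-\vartheta$ we also have
$$\int_0^tU(ds)\,A(t-s)\approx\frac{\Gamma(1+\vartheta)\Gamma(1+\gamma)}{\Gamma(1+\vartheta+\gamma)}\,U(t)A(t).\tag{2.6}$$
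Indeed, on $s\le(1-\varepsilon)t$, the measure $U(t\,dx)/U(t)$ converges to $\vartheta x^{\vartheta-1}dx$, and $A(t-tx)/A(t)\to(1-x)^\gamma$ uniformly. Cutting the remaining range into dyadic blocks in $t-s$ bounds its contribution by
$$C+C\sum_{1\le2^k\le\varepsilon t}U(2^k)A(2^k).$$
Since $UA$ has positive index, this is a fraction $O(\varepsilon^{\vartheta+\gamma})$ of $U(t)A(t)$ at large $t$.

By linearity and positivity, replacing $A$ by a locally bounded function $(c+o(1))A$ multiplies the right-hand sides of (2.4)–(2.6) by $c+o(1)$, including when $c=0$.

### 2.3 Sums of independent variables

Let $W_k$ be iid and centred. Then $\sum_{k\le n}W_k/b_n$ converges to a standard Gaussian, with $b_n^2=n\langle W^2\rangle$, if this variance is finite and non-zero. If instead $\mathbb P(W>x)\approx cx^{-\alpha}$ and $\mathbb P(W<-x)=o(x^{-\alpha})$, it converges to $S_\alpha$, with [13]
$$b_n=(c\,|\Gamma(1-\alpha)|\,n)^{1/\alpha}\quad(1<\alpha<2),\qquad b_n=\sqrt{cn\ln n}\quad(\alpha=2).\tag{2.7}$$
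For waiting times with $\theta=1$, and $n=\lfloor u/\tau\rfloor$,
$$\frac1u\sum_{k\le n}\big(T_k-\langle T\wedge u\rangle\big)\Rightarrow\Xi-\gamma_E.\tag{2.8}$$
The shift follows from $\int_0^\infty(e^{-sx}-1+s(x\wedge1))\,x^{-2}dx=s\ln s+\gamma_Es$.

These limits hold at the level of processes [16]. Consequently, replacing the upper limit $n$ by any random $K$ with $K/n\to1$ in probability changes the normalised sum by $o_P(1)$.

Finally, for a stopping time $K$ and $1\le r\le2$, the von Bahr–Esseen inequality [17] gives
$$\Big\langle\Big|\sum_{k\le K}W_k\Big|^r\Big\rangle\le2\,\langle K\rangle\,\langle|W|^r\rangle.\tag{2.9}$$

## 3 Nested renewal processes: definition and general results

### 3.1 Replication

Let $X$ be a measurable process, with copies $X^{[n]}$ independent of one another and of level $j$. Its replication by that level is
$$(\mathcal R_jX)_t=\sum_{n=1}^{M_t}X^{[n]}_{T_n}+X^{[M_t+1]}_{B_t}.\tag{3.1}$$
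The model is defined by taking for $N^{(1)}$ the renewal count of level 1, and $N^{(j)}=\mathcal R_jN^{(j-1)}$.

Replication is linear, preserves positivity, and leaves the process $X_t=t$ unchanged. Summing over the starting times of the cycles gives
$$\langle(\mathcal RX)_t\rangle=\int_0^tU(ds)\,g(t-s),\qquad g(t)=\langle X_{T\wedge t}\rangle.\tag{3.2}$$

### 3.2 Growth rates

For every $j$ and $k$,
$$\|N^{(j)}_t\|_k\le C(1+t),\qquad N^{(j)}_t/t\to v_j\ \text{ in }L^1.\tag{3.3}$$
Both statements hold for $j=1$, and we proceed by induction. Minkowski's inequality, applied conditionally on level $j$, gives $\|N^{(j)}_t\|_k\le C\|M_t+1+t\|_k\le C(1+t)$.

If $\theta_j>1$, the count lies between the totals of the first $M_t$ and the first $M_t+1$ cycles. The law of large numbers and the moment bound give the limit $\langle Q^{(j)}\rangle/\mu_j$.

If $\theta_j\le1$, then $U(t)=o(t)$. An inequality $\langle|X_t-ct|\rangle\le\varepsilon t+C_\varepsilon$ implies $\langle|(\mathcal RX)_t-ct|\rangle\le\varepsilon t+C_\varepsilon U(t)$. Hence a level with infinite mean preserves any linear growth rate in $L^1$, which completes the induction.

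### 3.3 Replication by a level with infinite mean

Call *gauge* a positive, non-decreasing, regularly varying function on $[0,\infty)$. Suppose that the level has $\theta\le1$, and that $\|X_t\|_r\le A(t)$, where $1<r\le2$ and $A$ is a gauge of index $\gamma>\theta/r$. Then
$$\big\|(\mathcal RX)_t-g(t)(M_t+1)\big\|_r\le CA(t).\tag{3.4}$$

To see this, write the difference as
$$\sum_{n=1}^{M_t+1}\big(X^{[n]}_{T_n\wedge t}-g(t)\big)+X^{[M_t+1]}_{B_t}-X^{[M_t+1]}_{T_t^*\wedge t}.$$
Conditioning on the waiting times shows that each of the last two terms has norm at most $A(t)$. The first term is a stopped sum of iid centred variables. By (2.9) and (2.4), its $r$th absolute moment is at most $CU(t)\langle A(T\wedge t)^r\rangle\le CU(t)\Phi(t)A(t)^r$. This proves (3.4).

Two consequences will be used repeatedly.

**The case $\gamma>\theta$, with $\theta<1$.** Here $|g|\le CA\Phi$ by (2.4), so that $\|(\mathcal RX)_t\|_r\le CA(t)$. Furthermore, (3.2), (2.4), (2.6) and (2.1) give
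$$\langle X_t\rangle=(c+o(1))A(t)\quad\Longrightarrow\quad\langle(\mathcal RX)_t\rangle=(c+o(1))\,E_{\gamma,\theta}\,A(t).\tag{3.5}$$
This implication needs only the local boundedness of $\langle|X_t|\rangle$. The constant $E_{\gamma,\theta}$ is the enhancement factor of [4].

**The case $\gamma<\theta$.** Here $g(t)$ has the finite limit $g(\infty)=\int dT\,f(T)\langle X_T\rangle$, and $|g(t)-g(\infty)|\le CA(t)\Phi(t)$. Therefore
$$\big\|(\mathcal RX)_t-g(\infty)M_t\big\|_r\le CA(t).\tag{3.6}$$

### 3.4 The key identity

Fix a level $j$, a time $t$ and a constant $w$. The levels outside $j$ cut $[0,t]$ into finitely many pieces, of lengths $\ell_1,\ell_2,\dots$, in each of which $N^{(j)}$ starts afresh.

We build all these copies from one iid sequence of level-$j$ cycles, each carrying its inner history. The sequence is independent of the outer levels. Let $T_k$ and $Q_k$ be the length and the number of events of the $k$th cycle.

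Fill the first piece with successive cycles until one overshoots it, and discard the unused part of that cycle. Start the second piece with the next cycle, and so on. Given the pieces, each block of cycles ends at a stopping time. The pieces therefore receive independent copies of $N^{(j)}$, as required.

If $K_t$ is the total number of cycles used, then
$$\mathcal N_t-wt=\sum_{k=1}^{K_t}(Q_k-wT_k)+(\mathcal R_d\cdots\mathcal R_{j+1}\mathcal O)_t.\tag{3.7}$$
The last term is the sum over the pieces of independent copies of the boundary correction
$$\mathcal O_\ell=(Q^\circ-wB_\ell)-(Q^*-wT^*_\ell).\tag{3.8}$$
Here $Q^*$ is the number of events in the cycle straddling $\ell$, and $Q^\circ$ the number of those that occur up to time $\ell$.

The point of (3.7) is that the summands of its first term are iid and independent of the outer levels.

Take now $j=p\ge1$ and $w=v$. These summands are then copies of the centred variable $W$, and Wald's identity gives $\langle\mathcal O_\ell\rangle=\langle N^{(p)}_\ell\rangle-v\ell$.

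Fix $1<r<\alpha$. By (3.3), $\langle|\mathcal O_\ell|^r\rangle\le C\langle(1+T^*_\ell)^r\rangle$. We also have $\langle(1+T)^r;T>x\rangle\le C(1+x)^{r-\alpha}$. Equations (2.3) and (2.6) thus give
$$\|\mathcal O_\ell\|_r\le C(1+\ell)^{\gamma_0},\qquad\gamma_0=1-\frac{\alpha-1}{r}<\frac1\alpha.\tag{3.9}$$

Finally, $K_t$ is the replication of $M+1$ by levels with infinite mean. Section 3.2 therefore gives $K_t/t\to1/\mu_p$ in $L^1$.

## 4 Phase diagram

We analyse the two terms of (3.7) separately, and then combine them.

### 4.1 The outermost level with finite mean

If $\theta_p>2$, then $\langle W^2\rangle$ is finite by (3.3). It is positive, because $Q^{(p)}$ is an integer, $T^{(p)}$ has a density, and $v>0$.

If $\theta_p\le2$, we claim that
$$\mathbb P(W/\kappa>x)\approx\Phi_p(x),\qquad\mathbb P(W/\kappa<-x)=o(\Phi_p(x)).\tag{4.1}$$
This is immediate for $p=1$, where $W=1+\kappa T$. For $p\ge2$, (3.3) and (2.4) give, at large $x$,
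$$\mathbb P(|W/\kappa|>x,\ T\le\varepsilon x)\le Cx^{-3}\langle(1+T)^3;T\le\varepsilon x\rangle\le C\varepsilon^{3-\theta_p}\Phi_p(x).$$
On $T>\varepsilon x$, (3.3) shows that $W/(\kappa T)$ is within $\varepsilon$ of $1$ with conditional probability tending uniformly to one. Letting $x\to\infty$ and then $\varepsilon\to0$ proves (4.1).

Section 2.3 now yields
$$\sum_{k\le K_t}W_k=b(t)S(t)+o_P(b(t)),\qquad S(t)=\frac1{b(t)}\sum_{k\le t/\mu_p}W_k\Rightarrow S_\alpha.\tag{4.2}$$
The variable $S(t)$ is independent of all levels outside $p$.

### 4.2 The outer levels

Suppose that $\theta_\star>0$. For $p\ge1$, let $X^{(p)}$ be any process with mean $\langle N^{(p)}_t\rangle-vt$ such that $\|X^{(p)}_t\|_r\le C(1+t)^\gamma$, for some $1<r\le2$ and some $\gamma<\theta_\star$. Put $X^{(j)}=\mathcal R_jX^{(j-1)}$ for $j>p$. For $p=0$, take $X^{(j)}=N^{(j)}$ and $r=2$. In either case $\langle X_t^{(j)}\rangle=\langle N_t^{(j)}\rangle-vt$.

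We may take $\gamma$ so close to $\theta_\star$ that it exceeds $\theta_\star/r$ and all non-maximal outer exponents. By section 3.3, the bound $C(1+t)^\gamma$ then persists up to level $q-1$.

At level $q$, (3.6) shows that $\Delta$ is finite and that $\|X^{(q)}_t-\Delta M_t\|_r\le C(1+t)^\gamma$. This is trivially true if $q=1$.

Let $\Lambda(t)=\pi^{-1}\sin(\pi\theta_\star)\ln t$ if $\theta_\star<1$, and $\Lambda(t)=\ln\ln t$ if $\theta_\star=1$. Modify $\Lambda$ at small times so that it is positive and non-decreasing. For $j\ge q$, let $k$ be the number of maximal levels up to $j$, and let $A_j$ be a gauge with
$$A_j(t)\approx U_q(t)\,\frac{\Lambda(t)^{k-1}}{(k-1)!}\prod_{q<i\le j,\ \theta_i<\theta_\star}E_{\theta_\star,\theta_i}.$$
We show by induction that
$$\langle X^{(j)}_t\rangle\approx\Delta A_j(t),\qquad\|X^{(j)}_t\|_r\le CA_j(t).\tag{4.3}$$

This has just been shown for $j=q$. At a non-maximal level it follows from (3.5) and the accompanying norm bound.

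At a maximal level $j>q$, put $g_j(t)=\langle X^{(j-1)}_{T^{(j)}\wedge t}\rangle$. By (2.1),
$$\theta_\star\tau_j^{\theta_\star}\,U_q(u)\,u^{-1-\theta_\star}\approx(\tau_j/\tau_q)^{\theta_\star}\,\frac{d\Lambda}{du}.$$
The integral in (2.5) therefore raises the power of $\Lambda$ by one, and $g_j(t)U_j(t)\approx\Delta A_j(t)$. The error in (3.4) is $O(A_{j-1})=o(A_j)$. This completes the induction.

At the last maximal level we have obtained
$$g_{q'}(t)\approx G(t),\qquad\|X^{(q')}_t-G(t)M_t\|_r=o(A_{q'}(t)),\qquad G(t)=\Delta\,\Pi\Big(\frac{\tau_{q'}}{\tau_q}\Big)^{\theta_\star}\frac{\Lambda(t)^{m-1}}{(m-1)!},\tag{4.4}$$
with $g_{q'}=1$ if $q'=1$.

Let $\mathcal M=\mathcal R_d\cdots\mathcal R_{q'+1}M$ count the renewals of level $q'$ in the whole hierarchy. By (3.5) with $c=0$, the error in (4.4) remains $o(A_d)$ in $L^1$ after the remaining replications.

These replications turn $GM$ into $\sum_iG(\ell_i)M^{[i]}_{\ell_i}$, where the sum runs over the pieces cut by the levels outside $q'$. Since $|G|$ is non-decreasing, the difference between $G(t)\mathcal M_t$ and this sum has a constant sign. By (3.5), the two quantities have asymptotically equal means. Hence
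$$\big\langle|X^{(d)}_t-G(t)\mathcal M_t|\big\rangle=o(A_d(t)).\tag{4.5}$$

For $\theta_\star<1$, section 5 proves that
$$Y(t)=\Gamma(1-\theta_\star)(\tau_{q'}/t)^{\theta_\star}\mathcal M_t\Rightarrow Y_{\theta_{q'},\dots,\theta_d}.$$
Thus (4.5) reads $X^{(d)}_t=\Delta a(t)Y(t)+o_P(a(t))$.

### 4.3 The three regions

**Region I.** Choose $\gamma$ between $\max(\gamma_0,\theta_\star)$ and $1/\alpha$. By (3.9) and section 3.3, the last term of (3.7) has norm $O(t^\gamma)=o(b(t))$. The result follows from (4.2).

**Region II.** Here $\gamma_0<1/\alpha\le\theta_\star$, so section 4.2 applies with $X^{(p)}=\mathcal O$. Inserting (4.2) and (4.5) into (3.7) gives (1.5). The variable $Y(t)$ depends only on the levels $q',\dots,d$, and is therefore independent of $S(t)$.

**Region III.** Here $X^{(d)}=\mathcal N$, and the result is (4.5).

### 4.4 The marginal situation

Suppose that $\theta_\star=1$. Let $(T,Q)$ be a cycle of level $q'$, and put
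$$u=\frac t{\ln t},\qquad V=Q-vT,\qquad h=\langle V;T\le u\rangle,\qquad w_t=v+\frac h{\langle T\wedge u\rangle}.\tag{4.6}$$

If $p\ge1$, then (2.9) and (3.9) give $\|N_t^{(p)}-vt\|_r\le C(1+t)^{1/r}$. We may therefore apply section 4.2 with $X^{(j)}_t=N^{(j)}_t-vt$. The same is true for $p=0$.

It follows that, for $q'\ge2$, $\|X_t^{(q'-1)}\|_r$ is bounded by a gauge
$$A(t)\approx Ct(\ln\ln t)^{m-2}/\ln t.$$
For $m=1$ this merely weakens the bound $C(1+t)^\gamma$. In particular, given $T$, the $r$-norm of $V$ is at most $A(T)$. This also holds for $q'=1$, where $V=1$.

By (4.4), $h=g_{q'}(u)+O(A(u)\Phi_{q'}(u))\approx G(t)$. Moreover $\langle T\wedge u\rangle\approx\tau_{q'}\ln t$, and $\Pi=1$ because $E_{1,\theta}=1$. Therefore
$$(w_t-v)u\approx\sigma(t),\qquad A(u)\approx A(t)/\ln t=o(\sigma(t)).\tag{4.7}$$

The identity (3.7), with $j=q'$ and $w=w_t$, becomes
$$\mathcal N_t-w_tt=\sum_{k\le K_t}(V_k-h)-(w_t-v)\sum_{k\le K_t}\big(T_k-\langle T\wedge u\rangle\big)+\sum_i\mathcal O^{[i]}_{\ell_i}.\tag{4.8}$$
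We show that only the middle term matters.

*The boundary corrections.* Let $T^*_i$ be the length of the last cycle of piece $i$. Choose $\beta\in(0,1)$ larger than all exponents outside $q'$. For any gauge $H$ of index 1, equations (2.3), (2.4) and (2.6) give, at large $\ell$,
$$\langle H(T^*_\ell)^\beta\rangle\le CH(\ell)^\beta/\ln\ell.$$
By (3.5), the mean of $\sum_iH(T_i^*)^\beta$ obeys the same bound with $\ell=t$. Since $(\sum x_i)^\beta\le\sum x_i^\beta$ and $1/\beta>1$, we obtain
$$\sum_iH(T^*_i)=o_P\big(H(t)/\ln t\big).\tag{4.9}$$

By (3.8), given the cycle lengths, the mean of $|\mathcal O^{[i]}_{\ell_i}|$ is at most $2A(T_i^*)+|w_t-v|T_i^*$. Applying (4.9) to $H=A$ and to $H(t)=1+t$ shows that the last term of (4.8) is $o_P(\sigma(t))$.

It also shows that $\sum_{k\le K_t}T_k=t+o_P(u)$. Put $n=\lfloor u/\tau_{q'}\rfloor$. By (2.8), $t^{-1}\sum_{k\le xn}T_k\to x$ in probability for every $x>0$. Hence $K_t/n\to1$ in probability.

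*The first sum.* Fix $L>1$. With probability at least $1-C/L$, none of the first $2n$ cycles is longer than $Lu$. The truncated variable $V1_{T\le Lu}$ has mean $h+O(A(u)/n)$. By (2.4), its $r$th absolute moment is $O(A(u)^r/n)$.

Doob's inequality and (2.9) then bound all partial sums of $V_k-h$ up to $2n$ by $O_P(A(u))$. By (4.7), this is $o_P(\sigma(t))$.

Applying (2.8) to the middle term of (4.8) proves (1.7).

## 5 The distribution of $Y_{\theta_{q'},\dots,\theta_d}$

### 5.1 Recursion for the moments

Put $\gamma=\theta_\star<1$ and $\lambda=1/(\Gamma(1-\gamma)\tau_{q'}^\gamma)$. Suppose that a counting process $X$ has moments
$$x_k(t)=\langle X_t^k\rangle\approx\frac{k!\,c_k}{\Gamma(1+k\gamma)}(\lambda t^\gamma)^k.\tag{5.1}$$
By (2.2), the renewal count of level $q'$ has this form with $c_k=1$.

Replicate $X$ by a level with exponent $\theta<\gamma$, and denote the new moments by $y_k(t)$. Conditioning on the first cycle gives
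$$y_k(t)=\langle x_k(T\wedge t)\rangle+\sum_{j=0}^{k-1}\binom kj\int_0^tdT\,f(T)\,x_j(T)\,y_{k-j}(t-T).$$

Write $\tilde y(s)=s\int_0^\infty dt\,e^{-st}y(t)$, and let $\hat f$ be the Laplace transform of $f$. The term $j=0$ moves to the left-hand side as a factor $1-\hat f(s)\approx\Gamma(1-\theta)(\tau s)^\theta$. By (2.4) and Karamata's Abelian theorem, as $s\to0$,
$$\frac{s\int_0^\infty dt\,e^{-st}\langle x_k(T\wedge t)\rangle}{1-\hat f(s)}\approx k!\,E_{k\gamma,\theta}\,c_k\,(\lambda s^{-\gamma})^k,$$
$$\frac{\int_0^\infty dT\,e^{-sT}f(T)x_j(T)}{1-\hat f(s)}\approx j!\,\frac{\theta}{j\gamma}\,E_{j\gamma,\theta}\,c_j\,(\lambda s^{-\gamma})^j\qquad(j\ge1).$$
Induction on $k$ yields $\tilde y_k(s)\approx k!\,c'_k(\lambda s^{-\gamma})^k$, where
$$c'_k=E_{k\gamma,\theta}\,c_k+\frac\theta\gamma\sum_{j=1}^{k-1}\frac{E_{j\gamma,\theta}}j\,c_j\,c'_{k-j}.\tag{5.2}$$
Since $y_k$ is non-decreasing, Karamata's Tauberian theorem [15] shows that it obeys (5.1) with $c'_k$ in place of $c_k$.

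In terms of generating series, (5.2) reads
$$1+\sum_{k\ge1}c'_k\zeta^k=1-\frac\gamma\theta\,\zeta\frac{d}{d\zeta}\ln\Big(1-\frac\theta\gamma\sum_{k\ge1}\frac{E_{k\gamma,\theta}}k\,c_k\zeta^k\Big).\tag{5.3}$$
For $c_k=1$ this is the logarithmic-derivative formula of [4].

### 5.2 Convergence and properties of the limit

Starting from $c_k=1$, apply (5.2) successively with $\theta=\theta_{q'+1},\dots,\theta_d$.

We have $E_{k\gamma,\theta}\approx(k\gamma)^{-\theta}/\Gamma(1-\theta)$ at large $k$. Hence (5.3) preserves the positivity of the radius of convergence, and the final coefficients obey $c_k\le C^k$. The numbers
$$\big\langle Y^k_{\theta_{q'},\dots,\theta_d}\big\rangle=\frac{k!\,c_k}{\Gamma(1+k\gamma)}\tag{5.4}$$
therefore determine a unique law. The method of moments proves the convergence used in section 4.2. For $q'=d$ this is the Mittag-Leffler law.

The limit is never degenerate. Indeed, $c'_k\ge E_{k\gamma,\theta}c_k$, so the radius of convergence never exceeds one. For a bounded variable, (5.4) would make this radius infinite.

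The mean of $Y$ is $\prod_{j>q'}E_{\gamma,\theta_j}/\Gamma(1+\gamma)$, which is symmetric in the outer exponents. The law itself depends in general on their order. To see this, note that each level transforms $\varrho=c_2/c_1^2$ by the affine map
$$\varrho\mapsto\frac{E_{2\gamma,\theta}}{E_{\gamma,\theta}^2}\,\varrho+\frac\theta\gamma.$$
As $\gamma\to0$ at fixed $x=\theta/\gamma$, its fixed point tends to $(2-x)/(3-2x)$. For small $\gamma$, two different values of $x$ thus give maps that do not commute, and exchanging the two levels changes the variance.

## 6 The special case of two levels

### 6.1 Fluctuations in regions A and B

Take $d=2$ and $\alpha_1=\min(\theta_1,2)$. For non-vanishing amplitudes, section 4 gives the following diagram.

| Domain | Scale of $\mathcal N_t-vt$ | Limit law |
|---|---|---|
| A, $\theta_2>2$ | $t^{1/2}$ | Gaussian |
| A, $1<\theta_2<2$ | $t^{1/\theta_2}$ | stable, skewed as the sign of $\kappa$ |
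| B, $\alpha_1\theta_2<1$ | $t^{1/\alpha_1}$ | the same as without resetting |
| B, $\alpha_1\theta_2=1$ | $t^{\theta_2}$ | independent sum of the two adjacent laws |
| B, $\alpha_1\theta_2>1$ | $t^{\theta_2}$ | Mittag-Leffler, with the sign of $\Delta$ |

The exceptions are $\theta_2=2$, and $\theta_1=2$ with $\theta_2\le1/2$, where the law is Gaussian on the scale $\sqrt{t\ln t}$. The A–B, A–C and B–D boundaries and the quadruple point are described by (1.7). The first two rows are the classical renewal-reward limits [6, 7, 8], with the tail of the reward identified by (4.1).

In [4], the more regular of the two processes was found to govern $\mathcal N_t$. The last row shows that this does not extend to the fluctuations. Each resetting shifts the count by $\Delta$ on average. The random number of resettings, of order $t^{\theta_2}$, then outweighs the noise of the internal process.

For example, if $f_1(T)=\nu^2Te^{-\nu T}$, then $\langle N^{(1)}_T\rangle=\nu T/2-(1-e^{-2\nu T})/4$, so that $\Delta=-(1-\hat f_2(2\nu))/4<0$. The fluctuations are one-sided for all $1/2<\theta_2<1$, although the internal waiting times have exponential tails.

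At the transition $\theta_2=1/2$ with $\theta_1>2$, the Mittag-Leffler variable is $\sqrt2$ times the modulus of a standard Gaussian. Hence
$$\frac{\mathcal N_t-t/\mu_1}{\sqrt t}\Rightarrow s_1Z+s_2|Z'|,\qquad s_1^2=\frac{\operatorname{Var}T^{(1)}}{\mu_1^3},\qquad s_2=\Delta\sqrt{\frac2{\pi\tau_2}},$$
with $Z,Z'$ independent standard Gaussians. This is a skew-normal law [18].

### 6.2 Balanced resetting

For $d=2$ an amplitude can vanish only if $\theta_1>1$ and
$$\int_0^\infty dT\,f_2(T)\big(\langle N^{(1)}_T\rangle-T/\mu_1\big)=0.\tag{6.1}$$
We then call the resetting *balanced*. In this case $v=1/\mu_1$.

A Poissonian internal process is always balanced. There are also fat-tailed examples. For a Pareto law $f_1$ with $1<\theta_1<2$, the bracket in (6.1) is negative for $T<\tau_1$ and tends to $+\infty$ [12]. A suitable mixture of short and long resetting times therefore satisfies (6.1).

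**Region B.** The limit law and its scale are those of the process without resetting, *throughout* the region.

Only the case $\theta_2\ge1/\alpha_1$ needs an argument. In (3.9), choose $r$ so close to $\alpha_1$ that $r\gamma_0=1+r-\alpha_1>\theta_2$. Then (3.6) applies to $\mathcal O$, with $g(\infty)=0$. The last term of (3.7) has norm $O(t^{\gamma_0})=o(b(t))$, and (4.2) concludes.

**Region A.** Since $\mu_2$ is finite, (2.3) gives
$$\mathbb P(T^*_t>x)\le U(1)\sum_{k\ge0}\Phi_2(\max(x,k)),$$
which tends to zero uniformly in $t$ as $x\to\infty$. The boundary term in (3.7) is therefore tight. It remains to find the domain of attraction of $W=N_T^{(1)}-T/\mu_1$, where $T=T^{(2)}$.

*The case $\alpha_1+\theta_2>3$.* Fix $1<\beta<\alpha_1$ and a time $\ell$. Let $\bar T_k$ be the internal waiting times truncated at $\ell+1$, with mean $\bar\mu$. This truncation does not change $K=N^{(1)}_\ell+1$. We have
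$$\mu_1K-\ell=(\mu_1-\bar\mu)K+\sum_{k\le K}(\bar\mu-\bar T_k)+\Big(\sum_{k\le K}\bar T_k-\ell\Big).$$
The first term has mean square $O((1+\ell)^{4-2\beta})$. The last lies between $0$ and $\bar T_K$. By Wald's identities, the second and third terms have mean squares at most $U_1(\ell)\langle\bar T^2\rangle=O((1+\ell)^{3-\beta})$.

Thus $\langle W^2\rangle\le C\langle(1+T)^{3-\beta}\rangle$, which is finite for $\beta$ close to $\alpha_1$. The fluctuations are Gaussian, with variance parameter $\langle W^2\rangle t/\mu_2$.

*The case $\alpha_1+\theta_2\le3$.* Both exponents now lie in $(1,2)$. Put $\alpha'=\theta_1+\theta_2-1$ and $D=-\mu_1W$, and let $t_n$ denote the internal epochs.

We use the single big jump estimate [19],
$$\mathbb P(t_n-n\mu_1>z)\approx n\Phi_1(z)\qquad(n\to\infty,\ \text{uniformly in }z\ge\varepsilon n).$$
Truncation at $z$ and Chebyshev's inequality also bound this probability by $Cn\Phi_1(z)$, for all $n$ and all $z\ge1$.

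The event $D>y$ requires $T>y$. Given such a $T$, it is the event $t_n>T$ with $n=\lceil(T-y)/\mu_1\rceil$, and $T-n\mu_1$ lies in $(y-\mu_1,y]$.

Apply the asymptotic estimate for $(1+\varepsilon)y\le T\le y/\varepsilon$, and the upper bound elsewhere. The latter range contributes a relative amount $O(\varepsilon+\varepsilon^{\theta_2-1})$. We obtain
$$\mathbb P(D>y)\approx\frac{\Phi_1(y)}{\mu_1}\,\langle T-y;T>y\rangle\approx c\,y^{-\alpha'},\qquad c=\frac{\tau_1^{\theta_1}\tau_2^{\theta_2}}{(\theta_2-1)\mu_1}.\tag{6.2}$$

For the other tail, $D<-y$ implies $t_n-n\mu_1\le-y$ with $n=\lceil(T+y)/\mu_1\rceil$. Given $T$, this has probability at most $\exp(-sy+Cns^{\theta_1})$ for $0<s\le1$.

Since $\theta_1\theta_2-\alpha'=(\theta_1-1)(\theta_2-1)>0$, we can choose $\eta$ with $1<\alpha'/\theta_2<\eta<\theta_1$. For $T\le y^\eta$, the choice $s=y^{-\eta/\theta_1}$ gives the bound $C\exp(-y^{1-\eta/\theta_1})$. The event $T>y^\eta$ has probability $o(y^{-\alpha'})$. Hence $\mathbb P(D<-y)=o(y^{-\alpha'})$.

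By (2.7), balanced resetting with $\theta_1+\theta_2<3$ therefore gives
$$\frac{t-\mu_1\mathcal N_t}{\big(c\,|\Gamma(1-\alpha')|\,t/\mu_2\big)^{1/\alpha'}}\Rightarrow S_{\alpha'},\qquad\alpha'=\theta_1+\theta_2-1.\tag{6.3}$$
For $\theta_1+\theta_2=3$, the denominator becomes $\sqrt{ct\ln t/\mu_2}$ and the limit is Gaussian.

The index $\alpha'$ exceeds both $\theta_1$ and $\theta_2$. Balanced resetting thus leaves the mean rate unchanged, while making the fluctuations smaller than those of either renewal process alone. A large deficit of events now requires a long internal waiting time to fall inside a long external cycle.
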